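\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\def\GA{\textup{GA}}
\def\TGA{\textup{TGA}}
\def\SL{\textup{SL}}
\def\PGL{\textup{PGL}}
\def\Alt{\textup{Alt}}
\def\wt{\textup{wt}}
\def\tr{\textup{tr}}
\def\uP{\underline{P}}
\def\uQ{\underline{Q}}

\begin{document}
\title[Sharp degree bounds for infinite transitivity]{Sharp degree bounds for the infinite transitivity of automorphism groups of affine spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} Let $n\ge 2$. We prove that in characteristic $0$ the degree required of polynomial automorphisms of the $n$-dimensional affine space in order to move any $m$ points to any other $m$ points has exact order $m^{\frac{n}{n-1}}$. Tame automorphisms attain this order and wild ones cannot improve it. Over all large fields the same holds up to a logarithmic factor, and for $n=2$ the exact value is $(m-1)^2$. Over a fixed finite field we bound the degrees of the automorphism and of its inverse by a power of $m$ that does not depend on $n$.

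\section*{Preface}

Over an infinite field $K$ and for $n\ge 2$, the automorphism group of $\mathbb A^n_K$ is $m$-transitive on $K^n$ for every $m$. Borisov, Gabber, and Vasiu \cite{BGV} made a systematic study of the degrees needed to achieve this, over both finite and infinite fields. For $n\ge 3$ and $K$ large, their bounds are $m+1$ from below and $(m-1)^2$ from above.

We show that neither bound has the right order: the exponent is $\frac{n}{n-1}$. The main point is the lower bound. The known superlinear lower bounds concern $n=2$ and depend on the structure theory of plane automorphisms. Our proof uses no decomposition of the automorphism, and so it applies to tame and wild automorphisms in every dimension. We also find the exact value for $n=2$, and we answer for tame automorphisms the question of \cite{BGV} on polynomial bounds over a fixed finite field.

\section{Introduction}\label{S1}

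Let $K$ be a field and let $n\ge 2$ and $m\ge 2$ be integers with $m\le |K|^n$. We follow the notation of \cite{BGV}. Thus $\GA_n(K)$ is the automorphism group of $\mathbb A^n_K$, $\TGA_n(K)$ is its tame subgroup, and $\mathbb D_{n,m}(K)$ is the set of $m$-tuples $\uP=(P_1,\ldots,P_m)$ of distinct points of $K^n$. The degree $\pi(a)$ of $a\in\GA_n(K)$ is the largest degree of its components, and $\ell(a):=\max\bigl(\pi(a),\pi(a^{-1})\bigr)$. Both $\pi$ and $\ell$ are submultiplicative.

\begin{definition}\label{D1}
{\bf (1)} Let $\pi^-_{n,m}(K)$ be the least $D\in\mathbb N\cup\{\infty\}$ such that for all $(\uP,\uQ)\in\mathbb D_{n,m}(K)^2$ some $a\in\TGA_n(K)$ with $\pi(a)\le D$ maps $\uP$ to $\uQ$; it is $\infty$ if no finite $D$ works.

\smallskip
{\bf (2)} We define $\pi^{-,\GA}_{n,m}(K)$ in the same way using $\GA_n(K)$ instead of $\TGA_n(K)$, and we define $\pi_{n,m}(K)$ in the same way using $\ell$ instead of $\pi$.
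\end{definition}

So $\pi^{-,\GA}_{n,m}(K)\le\pi^-_{n,m}(K)\le\pi_{n,m}(K)$. The three numbers coincide for $n=2$.

Infinite transitivity goes back to Jelonek \cite{Je}; see \cite{AFKKZ} for the general theory. The bound $\pi^-_{n,m}(\mathbb C)\le (m-1)^2$ is due to Rodak \cite{Ro}. Quadratic bounds over all infinite fields are in \cite{JMM} and \cite{BGV}, and the lower bound $m+1$ is in \cite{BGV}, Cor.\ 1.7. Our main result is proved in Sections \ref{S2} to \ref{S5}.

\begin{theorem}\label{T1}
There exist an absolute constant $c>0$ and constants $c_n>0$ that depend only on $n$ such that the following properties hold.

\medskip
{\bf (1)} If $|K|>\binom m2$, then
$$\pi^-_{n,m}(K)\le (n-1)m^{\frac{n}{n-1}}\quad\text{and}\quad \pi_{n,m}(K)\le\Bigl\lceil\frac n2\Bigr\rceil m^{1+\frac{1}{\lfloor n/2\rfloor}}.$$

{\bf (2)} If $|K|\ge m$, then $\pi^{-,\GA}_{n,m}(K)\ge c\bigl(\frac{m}{\ln m}\bigr)^{\frac{n}{n-1}}$.

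\smallskip
{\bf (3)} If $K$ has characteristic $0$, then $\pi^{-,\GA}_{n,m}(K)\ge c_nm^{\frac{n}{n-1}}$.
\end{theorem}

Hence for $K$ infinite and $n$ fixed, both $\pi^-_{n,m}(K)$ and $\pi^{-,\GA}_{n,m}(K)$ are $m^{\frac{n}{n-1}+o(1)}$, and in characteristic $0$ both have exact order $m^{\frac{n}{n-1}}$. For $\pi_{n,m}(K)$, which also controls the inverse, the theorem confines the growth exponent to the interval $[1+\frac1{n-1},1+\frac2{n-1}]$. We do not determine this second exponent for $n\ge 3$.

Section \ref{S2} proves the upper bounds. Section \ref{S3} considers automorphisms $a$ which agree with each one of several fixed M\"obius maps at many points of a line. It constructs a polynomial that has low degree in both coordinate systems $x$ and $y=a(x)$ and that vanishes to high order along a curve. The M\"obius maps spread this vanishing to other curves. Section \ref{S4} proves part (2) by counting these curves. Section \ref{S5} proves part (3) by replacing the count with a spectral gap argument.

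For $n=2$ and $K$ large, \cite{BGV}, Cor.\ 1.6 gives $\frac{4m^2}{9}\le\pi_{2,m}(K)\le (m-1)^2$, with a lower bound close to $\frac{m^2}2$ if $K$ has a primitive $m$-th root of unity. The value $(m-1)^2$ is obtained in \cite{BGV} for $m\le 4$ and, given such a root, for $m\in\{5,6\}$. Section \ref{S6} treats all $m\ge 5$, and so it settles \cite{BGV}, Subsect.\ 32.2.

\begin{theorem}\label{T2}
For each $m\ge 5$ there exists $N_m\in\mathbb N$ such that $\pi_{2,m}(K)=(m-1)^2$ for every field $K$ with $|K|\ge N_m$.
\end{theorem}

Let now $K=\mathbb F_q$. The number $\pi_{n,m}(K)$ is finite except when $4\mid q$ and $m\ge q^n-1$ (see \cite{Ma} and \cite{BGV}, Thm.\ 1.3). For fixed $q$, \cite{BGV}, Sect.\ 24 bounds it by $\exp\bigl(O((\ln m)^2\ln\ln m)\bigr)$. Section \ref{S7} gives a polynomial bound.

\begin{theorem}\label{T3}
There exists an absolute constant $C$ such that for $n\ge 3$, if $\pi_{n,m}(\mathbb F_q)$ is finite, then
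$$\pi_{n,m}(\mathbb F_q)\le m^{C\left(1+\frac{m}{q^{n-1}}\right)}\le m^{C(q+1)}.$$
\end{theorem}

This answers \cite{BGV}, Subsect.\ 32.14, Problem 2 affirmatively if $4\nmid q$. If $4\mid q$, it does so for all pairs of tuples that are related by a tame automorphism. The exponent is absolute for $m\le q^{n-1}$, while \cite{BGV}, Sect.\ 18 has an absolute exponent for $m$ up to about $q^{n/2}$.

\section{Upper bounds for small $m$}\label{S2}

The classical construction composes two shears of degree $m-1$. We add to it triangular automorphisms whose inverses have much smaller degree. For $k\ge 1$ let $\delta_k:=\min(m-1,km^{1/k})$.

\begin{lemma}\label{L1}
Suppose that $|K|>\binom m2$ and $1\le k<n$. Let $\uP\in\mathbb D_{n,m}(K)$ have distinct first coordinates. Then there exist $O_1,\ldots,O_m\in K^k$ with the following property. For all $O'_1,\ldots,O'_m\in K^{n-k}$ there exists $b\in\TGA_n(K)$ of Jacobian determinant $1$ with $\pi(b)\le m-1$, $\pi(b^{-1})\le\delta_k$, and $b(P_i)=(O_i,O_i')$ for all $i$.
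\end{lemma}

\begin{proof}
Let $d:=\lceil m^{1/k}\rceil\ge 2$ and let $r\le k$ be the least integer with $d^r\ge m$. For $\theta\in K$ let $u_1:=x_1$, let $u_i:=x_i+\theta u_{i-1}^d$ for $2\le i\le r$, and let $u_i:=x_i$ for $r<i\le k$. For $0\le j<m$ we write $j=\sum_{i=1}^rj_id^{i-1}$ in base $d$ and we define $M_j:=\prod_{i=1}^r u_i^{j_i}$.

The degree of $M_j$ in $x_1,\ldots,x_n$ is at most $j$. As a polynomial in $\theta$, $M_j$ has degree at most $j$ and leading coefficient $x_1^j$. So $\det\bigl(M_j(P_i)\bigr)$ is a polynomial in $\theta$ of degree at most $\binom m2$ whose leading coefficient is a non-zero Vandermonde determinant. We choose $\theta$ which is not a root of it, and we let $O_i:=(u_1,\ldots,u_k)(P_i)$.

Each function on $\{P_1,\ldots,P_m\}$ is now a linear combination of the $M_j$. So there exist such combinations $h_{k+1}(u),\ldots,h_n(u)$ for which
$$b:=\bigl(u_1,\ldots,u_k,x_{k+1}+h_{k+1}(u),\ldots,x_n+h_n(u)\bigr)$$
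maps $P_i$ to $(O_i,O'_i)$ for all $i$. We have $\pi(b)\le m-1$. The components of $b^{-1}$ have one of the forms $x_i$, $x_i-\theta x_{i-1}^d$, and $x_i-h_i(x)$, and the second form occurs only if $r\ge 2$. Hence $\pi(b^{-1})\le\min\bigl(m-1,r(d-1)\bigr)\le\delta_k$.
\end{proof}

\begin{proposition}\label{P1}
Suppose that $|K|>\binom m2$ and $1\le k<n$. For $(\uP,\uQ)\in\mathbb D_{n,m}(K)^2$ there exists $a\in\TGA_n(K)$ of Jacobian determinant $1$ such that $a(\uP)=\uQ$, $\pi(a)\le (m-1)\delta_{n-k}$, and $\pi(a^{-1})\le (m-1)\delta_k$.
\end{proposition}

\begin{proof}
As $|K|>\binom m2$, any $m$ points are separated by a linear form. So, after acting on $\uP$ and on $\uQ$ by elements of $\SL_n(K)$, we can assume that $\uP$ has distinct first coordinates and $\uQ$ has distinct last coordinates.

Lemma \ref{L1} applied to $\uP$ gives points $O_i\in K^k$. Applied to $\uQ$ and $n-k$, with the coordinates in reverse order, it gives points $O'_i\in K^{n-k}$. It then gives $b_1$ and $b_2$ with $b_1(P_i)=(O_i,O'_i)=b_2(Q_i)$. We take $a:=b_2^{-1}b_1$.
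\end{proof}

The cases $k=1$ and $k=\lfloor\frac n2\rfloor$ of Proposition \ref{P1} give Theorem \ref{T1}(1). We also recover the bound $\pi_{n,m}(K)\le (m-1)^2$ for $|K|>\binom m2$.

\section{Auxiliary polynomials}\label{S3}

This section and the next one use the method of multiplicities, in the tradition of Thue and Stepanov (cf.\ \cite{DKSS}). We view elements of $\PGL_2(K)$ as rational functions of an indeterminate $t$, and we call them affine if they are polynomials. We fix $\gamma_0,\ldots,\gamma_s\in\PGL_2(K)$ with $\gamma_0=t$ and $\gamma_1\neq t$.

\begin{definition}\label{D2}
We call $a\in\GA_n(K)$ $k$-rich if for each $j\in\{0,\ldots,s\}$ there exist at least $k$ elements $\alpha\in K$ with $\gamma_j(\alpha)\in K$ and $a(\alpha,0,\ldots,0)=\bigl(\gamma_j(\alpha),0,\ldots,0\bigr)$.
\end{definition}

\begin{lemma}\label{L2}
Suppose that either $K$ is infinite, or $|K|\ge m$ and all the $\gamma_j$ are affine. Let $k:=\lfloor\frac{m}{2s+2}\rfloor$. Then there exists $(\uP,\uQ)\in\mathbb D_{n,m}(K)^2$ such that each automorphism that maps $\uP$ to $\uQ$ is $k$-rich.
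\end{lemma}

\begin{proof}
We choose one by one $k$ pairs $\bigl(\alpha,\gamma_j(\alpha)\bigr)\in K^2$ for each $j$, in such a way that all first entries are distinct and all second entries are distinct. At each step fewer than $2(s+1)k\le m$ values of $\alpha$ are excluded, apart from a possible pole. We put both lists of entries on the first coordinate axis and we complete them arbitrarily to $m$-tuples.
\end{proof}

In the rest of the section, $k\ge 3$ and $a$ is a $k$-rich automorphism. Let $y_1,\ldots,y_n$ be its components, so
$$R:=K[x_1,\ldots,x_n]=K[y_1,\ldots,y_n].$$
We define
\begin{equation}\label{E1}
D:=\pi(a)\quad\text{and}\quad N:=\bigl\lceil 12D^{1-\frac1n}\bigr\rceil\le 13D^{1-\frac1n}.
\end{equation}
Our task is to bound $N$ from below in terms of $k$. The polynomial $y_1(t,0,\ldots,0)-t$ has at least $k$ roots, and it is non-zero as $\gamma_1$ has at most two fixed points. So $D\ge k$. Thus $N>D$ implies $N>k$, which is stronger than the bounds we prove. Hence in Sections \ref{S3} to \ref{S5} we assume that $N\le D$.

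We give $y_1$ the weight $1$ and we give $y_2,\ldots,y_n$ the weight $-N$. For $f\in R$, let $\wt(f)$ be the largest weight of a monomial in $y_1,\ldots,y_n$ that occurs in $f$, and let $\deg_x(f)$ be its degree in $x_1,\ldots,x_n$. For $e\ge 0$ let
$$V_e:=\{f\in R\mid\deg_x(f)\le e,\ \wt(f)\le e\}.$$
This vector space is finite dimensional and contains $1$, and we have $V_eV_{e'}\subset V_{e+e'}$.

Let $\mu$ be a large multiple of $8$. We call $G\in R[t]$ {\it admissible} if $G\in V_{2N\mu}[t]$ and $\deg_t(G)\le N\mu$. Let $z\in\{x,y\}$ and $w\in\PGL_2(K)$. For $J=(J_2,\ldots,J_n)\in\mathbb N^{n-1}$ let $z^J:=z_2^{J_2}\cdots z_n^{J_n}$ and $|J|:=\sum_i J_i$. We have unique expansions
\begin{equation}\label{E2}
G=\sum_J G^z_J(t,z_1)\,z^J=\sum_{i,J}g_{i,J}(t)\,\bigl(z_1-w(t)\bigr)^iz^J
\end{equation}
with $G_J^z\in K[t,z_1]$ and $g_{i,J}\in K(t)$. The truncated order of $G$ along the curve $z=\bigl(w(t),0,\ldots,0\bigr)$ is
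$$o_{z,w}(G):=\min\bigl(\{\mu\}\cup\{i+|J|\mid g_{i,J}\neq 0\}\bigr).$$

If $G$ is admissible and $|J|<\mu$, then for both values of $z$ the definition of $V_{2N\mu}$ gives
\begin{equation}\label{E3}
\deg_{z_1}(G^z_J)\le 2N\mu+N|J|\le 3N\mu.
\end{equation}
In this case $g_{i,J}$ times the $3N\mu$-th power of the denominator of $w$ is a polynomial of degree at most $4N\mu$. Let
$$\varepsilon:=\frac{4N\mu}{k}.$$

\begin{lemma}\label{L3}
Let $G$ be admissible, let $w$ be affine, and let $j\in\{0,\ldots,s\}$. Then the following properties hold.

\medskip
{\bf (1)} We have $|o_{x,w}(G)-o_{y,\gamma_j\circ w}(G)|\le\varepsilon$.

\smallskip
{\bf (2)} We have $o_{y,\gamma_j\circ w}(G)\ge o_{y,w}(G)-2\varepsilon$.
\end{lemma}

\begin{proof}
As $a$ is $k$-rich, the two curves in $\textup{Spec}\,R[t]$ that occur in part (1) meet above $k$ values $\tau\in K$ of $t$, and none of these values is a pole of $\gamma_j\circ w$. Suppose that the two truncated orders are $\nu<\nu'$. Then $G$ has multiplicity at least $\nu'$ at each one of the $k$ common points.

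Let $(z,w')$ be the pair that gives $\nu$. Its expansion (\ref{E2}) has a coefficient $g_{i,J}\neq 0$ with $i+|J|=\nu<\mu$. At the common point above $\tau$, the functions $t-\tau$, $z_1-w'(t)$, $z_2,\ldots,z_n$ form a regular system of parameters. So $g_{i,J}$ vanishes at $\tau$ to order at least $\nu'-\nu$. Hence $k(\nu'-\nu)\le 4N\mu$ and part (1) holds.

Part (2) follows from part (1) applied to $\gamma_0$ and to $\gamma_j$.
\end{proof}

The exponent $\frac{n}{n-1}$ comes from the next proposition.

\begin{proposition}\label{P2}
For each large multiple $\mu$ of $8$ there exists an admissible $F\in V_{N\mu}[t]$ such that $o_{y,t}(F)=\mu$ and $F^y_J\neq 0$ for some $J$ with $|J|<\frac{\mu}{4}$.
\end{proposition}

\begin{proof}
We order the monomials in $y_1,\ldots,y_n$ by weight, and we break ties lexicographically. Leading monomials are multiplicative for this order. Let $y_1^Ay^{J_0}$ be the leading monomial of $x_1$. As $a$ is $k$-rich, $x_1$ is not constant on the line $y_2=\cdots=y_n=0$. So $\wt(x_1)\ge 1$, i.e.,
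\begin{equation}\label{E4}
A>N|J_0|.
\end{equation}

We write $\mu=8h$ and we assume that $h\ge DA$. Let $u$ be an integer with $0\le u<Nh$ and let $J$ be such that $|J|\le\frac{Nh}{D}$. We write $u=iA+j$ with $0\le j<A$ and we define
$$f_{u,J}:=x_1^i\,y_1^j\,y^J.$$
Its leading monomial is $y_1^uy^{iJ_0+J}$. These monomials are distinct, so the $f_{u,J}$ form a basis of their span $U$. We have $\wt(f_{u,J})\le u<Nh$ and $\deg_x(f_{u,J})\le i+DA+D|J|\le 3Nh$. Thus $U\subset V_{N\mu}$.

From (\ref{E4}) and $N\le D$ we get
$$|iJ_0+J|\le\frac uN+\frac{Nh}{D}<2h=\frac\mu4.$$
Each non-zero element of $U$ has the same leading monomial as some $f_{u,J}$. So each non-zero $F\in U[t]$ satisfies $F_J^y\neq 0$ for some $J$ with $|J|<\frac\mu4$.

By (\ref{E1}) we have
$$\dim(U)=Nh\binom{\lfloor Nh/D\rfloor+n-1}{n-1}\ge\frac{(Nh)^n}{(n-1)!\,D^{n-1}}\ge\frac{(12h)^n}{(n-1)!}.$$
As $n(\frac32)^n>4$, for large $h$ this exceeds $4\binom{\mu+n-1}{n}$. The $F\in U[t]$ with $\deg_t(F)\le N\mu$ form a vector space of dimension $(N\mu+1)\dim(U)$. The condition $o_{y,t}(F)=\mu$ consists of at most $(4N\mu+1)\binom{\mu+n-1}{n}$ homogeneous linear equations. So it has a non-zero solution.
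\end{proof}

\section{Lower bounds for small $m$, part I: all fields}\label{S4}

We prove Theorem \ref{T1}(2). By decreasing $c$ we can assume that $k:=\lfloor\frac m6\rfloor\ge 3$. Let $l:=\lceil\log_2m\rceil$.

We consider the $2^l$ polynomials of degree less than $l$ with coefficients in $\{0,1\}$. Two distinct ones agree at no more than $l-1$ elements of $K$. Averaging over $m-1$ elements of $K^{\ast}$, we find $\theta\in K^{\ast}$ at which at most
$$2^l+\frac{4^l(l-1)}{m-1}\le\frac{4^ll}{m-1}$$
ordered pairs of these polynomials agree. By the Cauchy--Schwarz inequality, they take at least $\frac{m-1}{l}\ge\frac kl$ distinct values at $\theta$.

Let $s:=2$, $\gamma_1:=\theta t+1$, and $\gamma_2:=\theta t$. The composites of $l$ maps from $\{\gamma_1,\gamma_2\}$ are the maps $\theta^lt+\sum_{i<l}e_i\theta^i$ with $e_i\in\{0,1\}$. So they form a set $\mathcal W$ with $|\mathcal W|\ge\frac kl$.

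Let $(\uP,\uQ)$ be as in Lemma \ref{L2} and let $a\in\GA_n(K)$ map $\uP$ to $\uQ$. Let $F$ and $J$ be as in Proposition \ref{P2}. Lemma \ref{L3}(2) gives $o_{y,w}(F)\ge\mu-2l\varepsilon$ for each $w\in\mathcal W$. So $y_1-w(t)$ divides the non-zero polynomial $F_J^y$ with multiplicity at least $\frac{3\mu}{4}-2l\varepsilon$. From (\ref{E3}) we get
$$\frac kl\Bigl(\frac{3\mu}{4}-\frac{8lN\mu}{k}\Bigr)\le 3N\mu,$$
and hence $N\ge\frac{k}{15l}$. By (\ref{E1}) we have $D\ge\bigl(\frac{k}{195l}\bigr)^{\frac{n}{n-1}}$. So Theorem \ref{T1}(2) holds.

\section{Lower bounds for small $m$, part II: characteristic $0$}\label{S5}

In Section \ref{S4} we lost a factor $l$ by applying Lemma \ref{L3}(2) $l$ times in succession. With M\"obius maps that have a spectral gap, one application suffices.

We use the following case of a theorem of Boutonnet, Ioana, and Salehi Golsefidy (\cite{BIS}, Thm.\ A), which builds on \cite{BY}. Let $B$ be a compact neighborhood of the identity in $\SL_2(\mathbb R)$. Then there exist a finite subset $\Sigma$ of $\SL_2(\mathbb Q)$ and $\kappa_0>0$ such that each $\phi\in L^2\bigl(\SL_2(\mathbb R)\bigr)$ whose Haar integral over $B$ is $0$ satisfies
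$$\|\phi\|_{L^2(B)}\le\kappa_0\sum_{\gamma\in\Sigma}\|\phi(\gamma^{-1}\cdot)-\phi\|_{L^2(B)}.$$

Let $\lambda$ be the image on $\mathbb P^1(\mathbb R)$ of the normalized Haar measure of $B$ under $g\mapsto g(0)$; it has no atoms. Let $\gamma_1,\ldots,\gamma_s\in\PGL_2(\mathbb Q)$ be the non-trivial M\"obius maps defined by $\Sigma^{-1}$. Let $f$ be a bounded Borel function on $\mathbb P^1(\mathbb R)$ with mean $\bar f$. We apply the theorem to $g\mapsto f\bigl(g(0)\bigr)-\bar f$, cut off outside a large compact set. This gives an absolute constant $\kappa$ such that
\begin{equation}\label{E5}
\int|f-\bar f|^2\,d\lambda\le\frac{\kappa}{s}\sum_{j=1}^s\int|f\circ\gamma_j-f|^2\,d\lambda.
\end{equation}

Let $V$ be a finite dimensional complex vector space. For subspaces $S$ and $S'$ of the same dimension let $d(S,S'):=\dim(S)-\dim(S\cap S')$. A $\mathbb C(t)$-subspace $\mathcal S$ of $V\otimes\mathbb C(t)$ has specializations $\mathcal S(\tau)\subset V$. By a general $\tau$ we mean one outside some finite set. Sums, intersections, and annihilators commute with specialization at a general $\tau$.

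The next lemma turns (\ref{E5}) into a statement on ranks. Applying a spectral gap to projectors is an idea found in \cite{AGL} and \cite{LZ}. The choice of the inner product is of Brascamp--Lieb type (cf.\ \cite{BCCT}).

\begin{lemma}\label{L4}
Suppose that $d\bigl(\mathcal S(\tau),\mathcal S(\gamma_j(\tau))\bigr)\le\rho$ for all $j$ and general $\tau$. Then $d\bigl(\mathcal S(\tau),\mathcal S(\tau')\bigr)\le 12\kappa\rho$ for general $\tau$ and $\tau'$.
\end{lemma}

\begin{proof}
For a subspace $W\subset V$ let $\sigma(W)$ be $\dim\bigl(\mathcal S(\tau)\cap W\bigr)$ for general $\tau$.

\smallskip
{\bf Step 1.} We assume that $\sigma(W)\le\frac12\dim(W)$ for all $W$, and we show that $\dim(\mathcal S)\le 6\kappa\rho$.

We fix a Hermitian inner product on $V$. For a Hermitian operator $H$ with $0<H\le 1$, let $\Delta_\tau(H)$ be the determinant of the form $\langle H\cdot,\cdot\rangle$ in an orthonormal basis of $\mathcal S(\tau)$. So $\det(H)\le\Delta_\tau(H)\le 1$. We consider the continuous function
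$$\Psi(H):=\int\ln\Delta_\tau(H)\,d\lambda(\tau)-\frac23\ln\det(H).$$

We check that $\Psi(H_u)\to\infty$ if $\det(H_u)\to 0$. We order orthonormal eigenbases of the $H_u$ by increasing eigenvalues. Passing to a subsequence, we can assume that they converge to a basis $(e_i)$. Let $I$ be the set of indices $i$ at which $\sigma(\langle e_1,\ldots,e_i\rangle)$ increases. For general $\tau$, the $I$-th Pl\"ucker coordinate of $\mathcal S(\tau)$ in the basis $(e_i)$ is non-zero. By our assumption the $j$-th element of $I$ is at least $2j$. So the product of the eigenvalues of $H_u$ indexed by $I$ is at least $\det(H_u)^{1/2}$. By the Cauchy--Binet formula, for general $\tau$ there exists $c_\tau>0$ with $\Delta_\tau(H_u)\ge c_\tau\det(H_u)^{1/2}$ for large $u$. Fatou's lemma, applied to the functions $\ln\Delta_\tau(H_u)/|\ln\det(H_u)|\ge -1$, gives
$$\liminf_{u}\frac{\Psi(H_u)}{|\ln\det(H_u)|}\ge -\frac12+\frac23>0.$$

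Thus $\Psi$ attains its minimum at some $H$. Let $\Pi(\tau)$ be the orthogonal projector onto $H^{1/2}\mathcal S(\tau)$ and let $\bar\Pi$ be its mean. For a Hermitian $X\ge 0$ and small $\eta\ge 0$, the operator $H^{1/2}(1-\eta X)H^{1/2}$ is in the domain of $\Psi$. Differentiating at $\eta=0$ gives $\frac23\tr(X)-\tr(X\bar\Pi)\ge 0$. So $0\le\bar\Pi\le\frac23$, and in the Hilbert--Schmidt norm we have
$$\int\|\Pi-\bar\Pi\|^2\,d\lambda=\dim(\mathcal S)-\tr(\bar\Pi^2)\ge\frac13\dim(\mathcal S).$$
Our hypothesis gives $\|\Pi(\gamma_j(\tau))-\Pi(\tau)\|^2\le 2\rho$ for general $\tau$. Applying (\ref{E5}) to the matrix entries of $\Pi$ we get $\dim(\mathcal S)\le 6\kappa\rho$.

\smallskip
{\bf Step 2.} In general, we choose $W$ that maximizes $\sigma(W)-\frac12\dim(W)$. For $W'\supset W$, the image of $\mathcal S(\tau)$ in $V/W$ meets $W'/W$ in dimension
$$\sigma(W')-\sigma(W)\le\frac12\dim(W'/W).$$
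For $W'\subset W$, the annihilators of $\mathcal S(\tau)\cap W$ and $W'$ in $W^{\ast}$ meet in dimension
$$\dim(W/W')-\sigma(W)+\sigma(W')\le\frac12\dim(W/W').$$
Images, intersections with $W$, and annihilators do not increase $d$. So Step 1 applies to both families, and it gives
$$\dim(\mathcal S)-\sigma(W)\le 6\kappa\rho\quad\text{and}\quad\dim(W)-\sigma(W)\le 6\kappa\rho.$$
Hence $\dim\bigl(\mathcal S(\tau)\cap\mathcal S(\tau')\bigr)\ge 2\sigma(W)-\dim(W)\ge\dim(\mathcal S)-12\kappa\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}(3)}
We can assume that $k:=\lfloor\frac{m}{2s+2}\rfloor\ge 3$. We apply Lemma \ref{L2} over $\mathbb Q$ to the above $\gamma_j$, and we let $a\in\GA_n(K)$ map $\uP$ to $\uQ$. As $a$ and $a^{-1}$ are defined over a finitely generated field, we can assume that $K=\mathbb C$. We use the notation of Section \ref{S3}. By (\ref{E1}) it suffices to bound $b:=\lfloor\frac{k}{16N}\rfloor$ in terms of $n$, so we assume that $b\ge 1$.

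For a positive integer $\mu$, let $r(\mu)$ be the rank of the $\mathbb C(t)$-linear map on $V_{2N\mu}\otimes\mathbb C(t)$ given by the coefficients $g_{i,J}$ with $i+|J|<\mu$ of (\ref{E2}), for $(z,w)=(y,t)$. We have $1\le r(\mu)\le\mu^n$. So there exist arbitrarily large powers $\mu$ of $4$ with
\begin{equation}\label{E6}
r(\mu)\le 2\cdot4^n\,r(\mu/4).
\end{equation}
We fix such a $\mu$ for which Proposition \ref{P2} holds, and we let $V:=V_{2N\mu}$.

For a real $\nu\le\mu$, let $\mathcal G_\nu$ be the space of admissible $G$ with $o_{y,t}(G)\ge\nu$, and let $\mathcal S_\nu$ be its span over $\mathbb C(t)$. For general $\tau$ we have $\mathcal S_\nu(\tau)=\{G(\tau)\mid G\in\mathcal G_\nu\}$. The space $\mathcal G_\mu$ is defined by the vanishing of $r(\mu)$ of the $g_{i,J}$, each a polynomial of degree at most $4N\mu$. Also, an element of $\mathcal S_\mu$ is determined by $\dim(\mathcal S_\mu)$ suitable coordinates in a basis of $V$. Hence
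$$(N\mu+1)\dim(\mathcal S_\mu)\ge\dim_{\mathbb C}(\mathcal G_\mu)\ge (N\mu+1)\dim(V)-(4N\mu+1)r(\mu).$$
So $\mathcal S_\mu$ has codimension at most $4r(\mu)$. As $2\varepsilon b\le\frac\mu2$, the chain $(\mathcal S_{\mu-2\varepsilon i})_{0\le i\le b}$ gives a $\nu\in[\frac\mu2,\mu]$ with
$$\dim(\mathcal S_{\nu-2\varepsilon})-\dim(\mathcal S_\nu)\le\rho:=\frac{4r(\mu)}{b}.$$

Let $G\in\mathcal G_\nu$. Lemma \ref{L3}(2) gives $o_{y,\gamma_j}(G)\ge\nu-2\varepsilon$. So $G\bigl(\gamma_j^{-1}(t)\bigr)$ times the $N\mu$-th power of the denominator of $\gamma_j^{-1}$ belongs to $\mathcal G_{\nu-2\varepsilon}$. Thus for general $\tau$, both $\mathcal S_\nu(\tau)$ and $\mathcal S_\nu(\gamma_j(\tau))$ are subspaces of $\mathcal S_{\nu-2\varepsilon}(\gamma_j(\tau))$ of codimension at most $\rho$. So Lemma \ref{L4} applies, and for general $\tau$ and $\tau'$ we have
\begin{equation}\label{E7}
d\bigl(\mathcal S_\nu(\tau),\mathcal S_\nu(\tau')\bigr)\le\frac{48\kappa\, r(\mu)}{b}.
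\end{equation}

Let $F$ and $J$ be as in Proposition \ref{P2}. We choose general $\tau$ and $\tau'$ with $F_J^y(\tau,\tau')\neq 0$. Let $O$ be the point $y=(\tau',0,\ldots,0)$. Then $F(\tau)\in R$ has multiplicity less than $\frac\mu4$ at $O$, while all elements of $\mathcal S_\nu(\tau')$ have multiplicity at least $\frac\mu2$ at $O$.

For $f\in V_{N\mu/2}$ we have $Ff\in\mathcal G_\mu$, and hence $F(\tau)f\in\mathcal S_\nu(\tau)$. If moreover $F(\tau)f\in\mathcal S_\nu(\tau')$, then $f$ has multiplicity at least $\frac\mu4$ at $O$. The last condition defines a subspace of $V_{N\mu/2}$ of codimension $r(\mu/4)$. So
$$d\bigl(\mathcal S_\nu(\tau),\mathcal S_\nu(\tau')\bigr)\ge r(\mu/4).$$
From this, (\ref{E6}), and (\ref{E7}) we get $b\le 96\kappa\cdot 4^n$. So Theorem \ref{T1}(3) holds.

\section{Values for $n=2$ via a count of parameters}\label{S6}

Let $\underline d=(d_1,\ldots,d_j)$ be a possibly empty sequence of integers at least $2$, and let $|\underline d|:=\sum_id_i$. Let $\mathcal A_{\underline d}$ be the set of products $b_0e_1b_1\cdots e_jb_j$, where the $b_i$ are affine automorphisms of the plane and $e_i=\bigl(x_1,x_2+f_i(x_1)\bigr)$ with $\deg(f_i)\le d_i$. By the Jung--van der Kulk theorem, each $a\in\GA_2(K)$ has such a decomposition with $\deg(f_i)=d_i$ and $\pi(a)=\prod_id_i$ (see \cite{vdK} and \cite{BGV}, Sect.\ 10).

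Let $L$ be the first coordinate axis. Let $\mathcal B_{\underline d}\subset L^{2m}$ be the set of pairs $(\uP,\uQ)$ of $m$-tuples of distinct points of $L$ such that $a(\uP)=\uQ$ for some $a\in\mathcal A_{\underline d}$.

\begin{lemma}\label{L5}
If $K$ is algebraically closed, then $\dim(\mathcal B_{\underline d})\le\max(m,|\underline d|)+2$.
\end{lemma}

\begin{proof}
All sets below are constructible. We can rewrite $b_0e_1$ as $e\,b$, with $b$ affine and $e$ of the form $O\mapsto O+f\bigl(l(O)\bigr)v$. Here $l$ is a linear form, $l(v)=0$, and $f\in t^2K[t]$ has degree at most $d_1$. These maps $e$ depend on $d_1$ parameters. By induction we get $\dim(\mathcal A_{\underline d})\le|\underline d|+6$, as in \cite{FM}.

The pairs $(\uP,\uQ)$ related by some $a$ with $a(L)=L$ form a set of dimension at most $m+2$, because $a|_L$ is affine. Let $Z$ be the set of triples $(a,\uP,\uQ)$ with $a\in\mathcal A_{\underline d}$, $a(L)\neq L$, $(\uP,\uQ)\in\mathcal B_{\underline d}$, and $a(\uP)=\uQ$. For such an $a$ the set $L\cap a^{-1}(L)$ is finite. So $\dim(Z)\le|\underline d|+6$.

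Let $H$ be the $2$-dimensional group of affine automorphisms that fix $L$ pointwise. The group $H\times H$ acts on each fiber of $Z\to\mathcal B_{\underline d}$ by $a\mapsto h'ah^{-1}$. This action is free. Indeed, if $h'=aha^{-1}$ and $h\neq 1$, then $h$ and $h'$ both have fixed locus $L$, and hence $a(L)=L$. So the non-empty fibers have dimension at least $4$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
The upper bound follows from Proposition \ref{P1}. Let $\mathcal B$ be the union of the finitely many $\mathcal B_{\underline d}$ with $|\underline d|<2m-2$, formed over an algebraic closure of $K$. By Lemma \ref{L5} it is not dense in $\mathbb A^{2m}$. By Chevalley's theorem it is defined by a constructible condition over $\mathbb Z$ that depends only on $m$. So it lies in a hypersurface defined over the prime field whose degree is bounded in terms of $m$. Hence, if $|K|$ is large in terms of $m$, there exists a pair $(\uP,\uQ)\notin\mathcal B$ of $m$-tuples of distinct points of $L(K)$.

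Let $a\in\GA_2(K)$ have the least degree subject to $a(\uP)=\uQ$. We decompose it as above, with $\pi(a)=\prod_id_i$. If $d_i\ge m$, we can replace $f_i$ by a polynomial of degree less than $m$ that has the same values at the $m$ points to which $e_i$ is applied. This lowers the degree of $a$, a contradiction. So $2\le d_i\le m-1$ for all $i$. As $m\ge 5$, this implies that $\frac{\ln d_i}{d_i}\ge\frac{\ln(m-1)}{m-1}$. As $(\uP,\uQ)\notin\mathcal B$, we have $|\underline d|\ge 2m-2$. Thus $\ln\pi(a)\ge 2\ln(m-1)$ and Theorem \ref{T2} holds.

\section{Polynomial upper bounds for $n\ge 3$ and all $m$}\label{S7}

In this section $K=\mathbb F_q$ has characteristic $p$, we have $n\ge 3$, and all implied constants are absolute. An {\it elementary permutation} of $K^n$ adds to one coordinate a function of the other coordinates. We represent this function by a polynomial whose partial degrees are at most $q-1$. Composing on the left with such an automorphism multiplies the sum of the degrees of the components by at most $q$. So a product of $u$ elementary permutations is induced by an $a\in\TGA_n(K)$ with
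\begin{equation}\label{E8}
\ell(a)\le nq^u.
\end{equation}

We use three known results.

\medskip\noindent
{\bf (a)} For $j\ge 2$, the elementary permutations of $K^j$ generate the image of the group of tame automorphisms of Jacobian determinant $1$, and this image contains $\Alt(K^j)$. If $4\nmid q$, then some $a\in\TGA_n(K)$ with $\ell(a)<n$ induces an odd permutation (\cite{BGV}, Thm.\ 9.5).

\smallskip\noindent
{\bf (b)} Each permutation of $K^j$ is a product of $2j-1$ permutations, each one of which changes at most one coordinate (\cite{GR}, Thm.\ 2; the bound is due to Burckel, Gioan, and Thom\'e).

\smallskip\noindent
{\bf (c)} If $\mathcal C$ is a conjugation invariant subset with $|\mathcal C|>1$ of a finite non-abelian simple group $\Gamma$, then $\Gamma=\mathcal C^u$ for some $u=O\bigl(\frac{\ln|\Gamma|}{\ln|\mathcal C|}\bigr)$ (\cite{LS}, Thm.\ 1.1).

\medskip
Case 2 of the next proof follows \cite{BGV}, Sect.\ 19, and the later use of conjugacy classes follows \cite{BGV}, Sect.\ 13.

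\begin{proposition}\label{P3}
If $s\le\frac{q^{n-1}}{4}$, then any element of $\mathbb D_{n,s}(K)$ is mapped to any other one by a product of $O(n)$ elementary permutations.
\end{proposition}

\begin{proof}
{\bf Step 1.} We first spread the $s$ points evenly. A $j$-slice is a subset of $K^n$ obtained by fixing $x_{j+1},\ldots,x_n$. We choose an absolute constant $M_0$ such that $\sum_{i\ge 0}(2^iM_0)^{-1/3}\le\frac14$ and $M\exp(-\frac12M^{1/3})<1$ for $M\ge M_0$.

Suppose that $j\ge 3$, that $M:=q^{j-2}\ge M_0$, and that each $j$-slice contains at most $\theta q^{j-1}$ of the points, with $\theta\le\frac12$. In a given $j$-slice, we translate the lines parallel to the $x_j$-axis along themselves by independent uniform amounts. The number of points in a given $(j-1)$-slice is then a sum of independent Bernoulli variables, and its mean is at most $\theta M$. By Bernstein's inequality, it exceeds $\theta M+M^{2/3}$ with probability at most $\exp(-\frac12M^{1/3})<\frac1M\le\frac1q$. So in each $j$-slice some choice works for all its $q$ subslices. These choices form one elementary permutation, after which each $(j-1)$-slice contains at most $(\theta+M^{-1/3})q^{j-2}$ points.

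We start with $(j,\theta)=(n,\frac14)$ and we repeat this as long as $j\ge 3$ and $q^{j-2}\ge M_0$. The choice of $M_0$ keeps $\theta\le\frac12$. When we stop, each $j$-slice contains at most $\frac12q^{j-1}$ points.

\smallskip
{\bf Step 2.} We move the points into the hyperplane $x_1=0$ by $O(1)$ elementary permutations. We consider two cases.

{\bf Case 1: $j\ge 3$.} Then $q^{j-2}<M_0$, which leaves finitely many pairs $(q,j)$. By (a), a word of bounded length works in each $j$-slice. After inserting identity factors, all these words change the coordinates in the same order. So they combine into one word of bounded length on $K^n$.

{\bf Case 2: $j=2$.} Each $2$-slice contains at most $\frac q2$ points. We add $\beta x_2$ to $x_1$, with $\beta\in K$ depending on the slice. Let $k_1\ge k_2\ge\cdots$ be the resulting numbers of points on the lines of the slice that are parallel to the $x_2$-axis. By averaging we can choose $\beta$ such that $\sum_ik_i(k_i-1)\le\frac q4$.

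We translate these lines along themselves, one by one, so that all points of the slice get distinct second coordinates. For the $i$-th line at most $k_i\sum_{l<i}k_l$ translations are excluded. This number is at most $\frac q2$. Indeed, this is clear if $k_i\le 1$, and if $k_i\ge 2$ it is at most $\sum_{l<i}k_l^2\le 2\sum_lk_l(k_l-1)$. A third elementary permutation now makes $x_1$ equal to $0$ at all the points.

\smallskip
{\bf Step 3.} We apply Steps 1 and 2 to both tuples. It remains to extend an arbitrary permutation of the hyperplane $x_1=0$ to a product of $O(n)$ elementary permutations. By (b), it suffices to extend, using three of them, a permutation that changes only one coordinate $x_i$. We first add the new value of $x_i$ to $x_1$. The old value of $x_i$ is then a function $\psi$ of the coordinates other than $x_i$. We add $x_1-\psi$ to $x_i$, and then we subtract $x_i$ from $x_1$.
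\end{proof}

\subsection{Proof of Theorem \ref{T3}}
We first show that if $\pi_{n,m}(K)$ is finite, then
\begin{equation}\label{E9}
\ln\pi_{n,m}(K)=O\Bigl(\Bigl(1+\frac{m}{q^{n-1}}\Bigr)\ln(q^n)\Bigr).
\end{equation}
Discarding finitely many pairs $(q,n)$, we can assume that $q^{n-2}\ge 64$. Let $(\uP,\uQ)\in\mathbb D_{n,m}(K)^2$. If no even permutation maps $\uP$ to $\uQ$, then $m\ge q^n-1$ and so $4\nmid q$. Thus, by (a) and at the cost of a factor $n$, we can assume that an even permutation maps $\uP$ to $\uQ$.

Let $Z\subset K^{n-1}$ have $2\lfloor\frac{q^{n-2}}{8}\rfloor$ elements and let $s:=q|Z|$. Then $\frac{q^{n-1}}8\le s\le\frac{q^{n-1}}4$ and $q^n\le s^2$. The elementary permutation that adds the characteristic function of $Z$ to $x_1$ is a product of $\frac sp$ disjoint $p$-cycles, and it is even as $\frac sp$ is even. By conjugating it using Proposition \ref{P3}, we get that each permutation of this cycle type is a product of $O(n)$ elementary permutations.

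Let $Y\subset K^n$ contain the points of $\uP$ and $\uQ$, with $|Y|=\min(q^n,2m+s)$. Some element of $\Alt(Y)$ maps $\uP$ to $\uQ$. Let $\mathcal C\subset\Alt(Y)$ consist of the permutations of the above cycle type. Then
$$|\mathcal C|\ge\frac{s!}{p^{s/p}(s/p)!}=\prod_{i\le s,\ p\nmid i}i\ge (s/2)!\quad\text{and}\quad\ln|\Alt(Y)|\le 2(2m+s)\ln s.$$
By (c), each element of $\Alt(Y)$ is a product of $O(1+\frac ms)$ elements of $\mathcal C$. So (\ref{E9}) follows from (\ref{E8}).

If $q\ge m^2$, then $\pi_{n,m}(K)\le m^2$ by Proposition \ref{P1}. So we assume that $q<m^2$. Let $r\ge 3$ be the least integer with $q^r\ge m^2$; then $q^r\le m^6$. If $n\le r$, the theorem follows from (\ref{E9}).

Suppose that $n>r$. A random linear surjection $K^n\to K^r$ identifies two given distinct points with probability at most $q^{-r}$. So after a linear automorphism, the projection on the first $r$ coordinates is injective on $\uP$. Each function on $m$ points is given by a polynomial of degree less than $m$. By subtracting such polynomials in $x_1,\ldots,x_r$ from the other coordinates, we move $\uP$ into $K^r\times\{0\}$ by a tame $b$ with $\ell(b)<m$. We do the same for $\uQ$. Hence $\pi_{n,m}(K)\le m^2\pi_{r,m}(K)$. As $m\le q^{r-1}$, the number $\pi_{r,m}(K)$ is finite, and it is $m^{O(1)}$ by (\ref{E9}). So Theorem \ref{T3} holds.

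\section{Open problems and questions}\label{S8}

\noindent
{\bf Problem.} For $n\ge 3$ and $K$ infinite, compute the growth exponent of $\pi_{n,m}(K)$. By Theorem \ref{T1} it lies between $1+\frac{1}{n-1}$ and $1+\frac{1}{\lfloor n/2\rfloor}$.

\smallskip\noindent
{\bf Question 1.} Does Theorem \ref{T1}(3) hold for infinite fields of positive characteristic?

\smallskip\noindent
{\bf Question 2.} Does $\pi_{n,2^n}(\mathbb F_2)$ grow exponentially in $n$? Theorem \ref{T3} gives the upper bound $2^{O(n)}$.

\end{document}
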